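\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\f}{{\bf f}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{Exact Convergence Radius and Optimal Error Bounds for\\
Finite-Section Approximations of Carleman Linearization with Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amini, Zheng, Sun and Motee proved that the finite sections of the Carleman linearization of an analytic system converge exponentially for small initial states. We find the optimal form of their finite-time theorem. It covers every initial state in the polydisc of analyticity, allows a drift term, and has the best possible time range and rate. We then pass from the worst case to an individual system with drift. If the vector field points inward on one complex sphere about the origin, however small, then the finite sections converge over the entire time horizon up to the radius at which the complex flow ceases to be bounded and holomorphic, and they diverge on every larger ball. The rate is determined exactly. In the mean-square norm the error is, up to a constant factor and a superexponentially small term, that of the best polynomial approximation of the flow of the same degree. The sphere condition cannot be omitted: for scalar quadratic equations with drift, its non-strict form is necessary and sufficient for convergence from the zero state on all bounded time intervals.
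\end{abstract}

\section{Introduction}

Consider the time-varying nonlinear system
\begin{equation}\label{system}
\dot\x(t)=\f(t,\x(t)),\quad t\ge t_0,\qquad \x(t_0)=\x_0,
\end{equation}
where $\f$ is analytic in $\x$ near the origin. Carleman linearization turns \eqref{system} into an infinite linear system for the monomials in $\x$. Discarding the monomials of degree above $N$ gives the finite section of order $N$, whose first block $\y_{1,N}(t)$ is meant to approximate $\x(t)$. We ask for which states and times it does so, and how fast. Our main interest is the case where the \emph{drift} $\f(t,{\bf 0})$ is not zero.

Amini, Zheng, Sun and Motee \cite{AZSM} assume that the Maclaurin coefficients of degree $k\ge1$ have total size at most $D_0R^{-k}$. Their main theorem \cite[Theorem 3.1]{AZSM} gives exponential convergence when there is no drift,
\begin{equation}\label{oldrange}
\|\x_0\|_\infty<\frac Re\quad\text{and}\quad
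t-t_0<T^*=\frac{(e-1)R}{(2e-1)D_0}\ln\frac{R}{e\|\x_0\|_\infty}.
\end{equation}
For a negative diagonal Jacobian, a small drift and a small initial state, they obtain convergence for all times \cite[Theorems 3.4 and 3.5]{AZSM}.

For polynomial systems without drift, explicit bounds were given by Forets and Pouly \cite{FP} and refined by Boreale and Collodi \cite{BC}. Without drift the lifted matrix is triangular, and $\y_{1,N}(t)$ is a Taylor polynomial of the solution as a function of the initial state. Das, Pandita, Varetto and Wang \cite[Section 7]{DPVW} use this fact for time-independent quadratic systems to describe convergence through complex singularities. This is the closest result to ours, and we claim no novelty for that description in the drift-free case.

A drift destroys both the triangular structure and the Taylor identity. The results with drift that we know of give sufficient conditions through norms of the coefficients. Besides \cite{AZSM}, they include the dissipative criterion of Liu et al.\ \cite{Liu}, its correction and extension by Jennings et al.\ \cite{Jen}, and the short-time and long-time bounds of Wang, Jia, Veerapaneni and Ding \cite{WJVD}. A semigroup approach is developed in \cite{GSD}. Computations in \cite{LA} indicate that the dissipative criterion is not necessary.

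The statement one would most like is that finite sections always converge as far and as fast as the Taylor series of the flow. We prove this when the vector field points inward on a single sphere, which may be much smaller than the initial state (Theorem \ref{thm:radius}). We disprove it in general, and show that for scalar quadratic equations the sphere condition is exactly what is needed (Theorem \ref{thm:riccati}). We also solve the extremal problem behind \eqref{oldrange}, with or without drift (Theorem \ref{thm:worst}).

Section \ref{sec:carleman} sets up the finite sections and an identity for their error. The results are stated in Section \ref{sec:conv}, illustrated in Section \ref{sec:ex}, and proved in Section \ref{sec:proofs}.

\section{Carleman Linearization and Its Finite Sections}\label{sec:carleman}

Let $\Omega\subset\C^d$ be an open set containing the origin. Throughout, $\f$ is continuous on $[t_0,\infty)\times\Omega$, holomorphic in the state, and bounded on $[t_0,\infty)\times K$ for each compact $K\subset\Omega$. Real systems are included by complexification. Write $f_j(t,z)=\sum_{\alpha\in\mathbb Z_+^d}f_{j,\alpha}(t)z^\alpha$ and put $f_{j,\alpha}=0$ for $\alpha\notin\mathbb Z_+^d$. The operator $L_t=\sum_jf_j(t,z)\partial_j$ satisfies
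\[
L_tz^\alpha=\sum_\beta A_{\alpha\beta}(t)z^\beta,\qquad
A_{\alpha\beta}(t)=\sum_{j=1}^d\alpha_jf_{j,\beta-\alpha+{\bf e}_j}(t).
\]
The finite section of order $N\ge1$ is
\begin{equation}\label{section}
\dot y_\alpha=\sum_{|\beta|\le N}A_{\alpha\beta}(t)y_\beta,\qquad
y_\alpha(t_0)=\x_0^\alpha,\qquad 0\le|\alpha|\le N,
\end{equation}
and its first block is $\y_{1,N}=[y_{{\bf e}_1},\dots,y_{{\bf e}_d}]^T$. The coordinate $y_{\bf 0}\equiv1$ supplies the drift to the first block.

Let $\Phi_{t,s}(z)$ be the value at time $t$ of the solution that starts from $z$ at time $s\le t$. Let $Y^N_{t,s}(z)$ be the first block of the finite section with the same data. It is a polynomial in $z$ of degree at most $N$.

Denote by $\PP_N$ the polynomials of degree at most $N$, by $g^{[k]}$ the homogeneous part of degree $k$ of $g$, and put $P_Ng=\sum_{k\le N}g^{[k]}$. For $\phi\in\PP_N$, let $g(s)=U_N(s,t)\phi\in\PP_N$ solve
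\begin{equation}\label{dual}
-\partial_sg=P_NL_sg,\quad s\le t,\qquad g(t)=\phi .
\end{equation}
If $g_\alpha$ are the coefficients of $g$, then $\sum_\alpha g_\alpha(s)y_\alpha(s)$ is constant by \eqref{section}. Hence the $j$th component of $Y^N_{t,s}$ is $U_N(s,t)z_j$.

Suppose that the solutions starting from the origin at the times $s$ under consideration exist up to time $t$. The $j$th component $h(s)$ of $\Phi_{t,s}$ then satisfies $-\partial_sh=L_sh$ near the origin. Only the drift in $L_s$ lowers the degree, and it does so by one. Therefore $w(s)=P_Nh(s)-U_N(s,t)z_j$ satisfies
\begin{equation}\label{key}
-\partial_sw=P_NL_sw+\f(s,{\bf 0})\cdot\nabla h^{[N+1]}(s),\qquad w(t)=0 .
\end{equation}
Without drift this gives the known identity $Y^N_{t,s}=P_N\Phi_{t,s}$. With drift, the source in \eqref{key} is homogeneous of degree $N$, and $w$ has degree at most $N$. An estimate for $w$ on a small ball can thus be carried to a large ball with no loss relative to the source. This observation is the basis of Theorem \ref{thm:radius}.

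\section{Convergence of the Finite Sections}\label{sec:conv}

We begin with the class of systems in \cite{AZSM}, with a drift of any size.

\begin{assumption}\label{ass:coef}
There are $D_0,R>0$ and $\nu_0\ge0$ such that $\Omega=\{\|z\|_\infty<R\}$ and
\[
\sup_{t\ge t_0}\sum_{j=1}^d\sum_{|\alpha|=k}|f_{j,\alpha}(t)|\le F_k\quad(k\ge0),
\qquad\text{where } F_0=\nu_0\text{ and }F_k=D_0R^{-k}\text{ for }k\ge1 .
\]
\end{assumption}

For $0<a<R$ put
\[
F(u)=\sum_{k\ge0}F_ku^k=\nu_0+\frac{D_0u}{R-u},\qquad T^\sharp(a)=\int_a^R\frac{du}{F(u)} .
\]
Let $u$ solve $\dot u=F(u)$ with $u(t_0)=a$. Given $t$ with $0<t-t_0<T^\sharp(a)$, let $\bar u$ be the solution of the same equation that reaches $R$ at time $t$, and set
\[
q=\max_{t_0\le s\le t}u(s)/\bar u(s)<1 .
\]
Let $\mathcal E_N(t)$ be the supremum of $\|\y_{1,N}(t)-\x(t)\|_\infty$ over all systems satisfying Assumption \ref{ass:coef} and all $\|\x_0\|_\infty\le a$.

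\begin{theorem}\label{thm:worst}
Let $0<a<R$.
\begin{enumerate}
\item[(i)] If $0<t-t_0<T^\sharp(a)$, then for every $N$ the supremum $\mathcal E_N(t)$ is attained by the scalar equation $\dot u=F(u)$, $u(t_0)=a$, and
\[
\mathcal E_N(t)\le Rq^{N+1},\qquad \limsup_{N\to\infty}\mathcal E_N(t)^{1/N}=q .
\]
\item[(ii)] If $t-t_0>T^\sharp(a)$, then the first block for this scalar equation tends to $+\infty$ as $N\to\infty$.
\item[(iii)] If $\nu_0=0$, then $T^\sharp(a)=\frac R{D_0}\big(\ln\frac{R}{ea}+\frac aR\big)$. For $t$ as in (i) we have $q=a/(R\vartheta)$, where $\vartheta\in(0,1)$ solves $\vartheta-1-\ln\vartheta=D_0(t-t_0)/R$, and
\[
\mathcal E_N(t)\sim R\sqrt{\frac{1-\vartheta}{2\pi}}\;N^{-3/2}\,\frac{q^{N+1}}{1-q}\qquad(N\to\infty).
\]
\end{enumerate}
\end{theorem}

Thus $R/e$ in \eqref{oldrange} becomes $R$, and for $\nu_0=0$ the time range is more than $2.58\,T^*$. Neither the new range nor the new rate can be improved in this class.

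\medskip
An individual system may behave much better than the worst one. To describe it, fix any norm $\|\cdot\|$ on the complex space $\C^d$, with open balls $B_r$ about the origin. Fix a horizon $T\in(t_0,\infty]$ and put $\Delta=\{(t,s):t_0\le s\le t\le T,\ t<\infty\}$. When $\overline B_r\subset\Omega$, let
\begin{equation}\label{mu}
\mu(r)=\frac1r\sup\re\ell\big(\f(s,r\zeta)\big),
\end{equation}
where the supremum is over finite $s\in[t_0,T]$, vectors $\zeta$ and linear functionals $\ell$ with $\|\zeta\|=\|\ell\|=\ell(\zeta)=1$. For a Hilbert norm, $\mu(r)$ is the supremum of $\re\langle\f(s,z),z\rangle/r^2$ over $s$ and $\|z\|=r$. By Cauchy's estimates, $\mu$ is locally Lipschitz.

\begin{assumption}\label{ass:sphere}
There is $r>0$ with $\overline B_r\subset\Omega$ such that either $\mu(r)<0$, or $\mu(r)=0$ and $T<\infty$.
\end{assumption}

This holds with $T=\infty$ if the Jacobian at the origin is a constant Hurwitz matrix and the drift is small enough: take a Lyapunov norm and a small $r$. Define the radius of analyticity of the flow by
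\[
\rho=\sup\{b:\ \text{the maps }\Phi_{t,s},\ (t,s)\in\Delta,\text{ extend holomorphically to }B_b\text{ with a common bound}\}.
\]
The extensions are taken from a neighborhood of the origin and keep the name $\Phi_{t,s}$. By the identity theorem, $\Phi_{t,s}(z)$ is the actual solution from $z\in B_\rho$ if $\Omega=\C^d$. For general $\Omega$ this is so whenever the solutions from the segment $[0,z]$ exist up to time $t$. For $a<\rho$ put
\[
E_N(a)=\sup_{(t,s)\in\Delta}\ \sup_{\|z\|\le a}\|Y^N_{t,s}(z)-\Phi_{t,s}(z)\| .
\]
For time-independent systems it is enough to take $s=t_0$. Finally, let $[g]_b$ be the norm of $g$ in $L^2(B_b)$ with normalized volume; for a vector function take the maximum over its components. The error of best polynomial approximation is
\[
\delta_N(a)=\sup_{(t,s)\in\Delta}\ \inf_{{\bf p}\in(\PP_N)^d}[\Phi_{t,s}-{\bf p}]_a .
\]
No linear model initialized with the monomials of degree at most $N$ has a smaller error in this norm. The following is our main result.

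\begin{theorem}\label{thm:radius}
Under Assumption \ref{ass:sphere} we have $\rho>r$, and the following hold.
\begin{enumerate}
\item[(i)] For $r\le a<\rho$,
\[
\limsup_{N\to\infty}E_N(a)^{1/N}=a/\rho .
\]
In particular, the finite sections converge exponentially at every point of $B_\rho$, uniformly on $\Delta$.
\item[(ii)] For $a>\rho$,
\[
\limsup_{N\to\infty}\Big(\sup_\Delta\sup_{\|z\|\le a}\|Y^N_{t,s}(z)\|\Big)^{1/N}=a/\rho>1 .
\]
If $d=1$, then also $\limsup_N\sup_\Delta|Y^N_{t,s}(x_0)|=\infty$ for almost every real $x_0$ with $|x_0|>\rho$.
\item[(iii)] If $\mu(r)<0$ and $r\le a<\rho$, there are $C$ and $N_0$ such that
\[
\delta_N(a)\le\sup_\Delta\,[Y^N_{t,s}-\Phi_{t,s}]_a\le C\big(\delta_N(a)+e^{-N^2}\big),\qquad N\ge N_0 .
\]
The term $e^{-N^2}$ can be omitted if $T<\infty$.
\end{enumerate}
\end{theorem}

For polynomial systems the radius has a simple dynamical meaning.

\begin{corollary}\label{cor:basin}
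Let $\f$ be entire and time-independent, $T=\infty$, and $\mu(r)<0$ for some $r$. Then $B_r$ contains a unique equilibrium $\x_*$. The convergence radius $\rho$ in Theorem \ref{thm:radius} is the radius of the largest ball $B_b$ contained in the basin of attraction of $\x_*$ in $\C^d$.
\end{corollary}

We compare this with the earlier criteria. Under Assumption \ref{ass:coef}, if the Jacobian at the origin is diagonal with entries at most $-\mu_0$, then in the maximum norm
\[
\mu(r)\le\frac{\nu_0}r-\mu_0+\frac{D_0r}{R(R-r)} .
\]
Theorems 3.4 and 3.5 of \cite{AZSM} require $\|\x_0\|_2$ to be below the largest zero of the right side. For $\f={\bf F}_0+{\bf F}_1\x+{\bf F}_2\x^{\otimes2}$ and a Hilbert norm in which ${\bf F}_1$ has logarithmic norm $-\mu_0$, we have $\mu(r)\le\|{\bf F}_0\|/r-\mu_0+\|{\bf F}_2\|r$. The criterion of \cite{Jen} for stable systems says that this bound is negative at $r=\|\x_0\|$, and the discriminant condition of \cite{WJVD} says that it is negative somewhere. Theorem \ref{thm:radius} gives convergence on every ball obtained in this way, and then continues to the exact radius. The gain can be an arbitrarily large factor; see Section \ref{sec:planar}.

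The next proposition shows that $\mu(r)\le0$ is exactly the stability of the lifted systems on $B_r$. It also gives an estimate that needs no sign condition.

\begin{proposition}\label{prop:general}
Let $T<\infty$ and $\overline B_r\subset\Omega$.
\begin{enumerate}
\item[(i)] The operators $U_N(s,t)$, $N\ge1$, $(t,s)\in\Delta$, are uniformly bounded in the norm $[\cdot]_r$ if and only if $\mu(r)\le0$.
\item[(ii)] If $\Phi_{t,s}({\bf 0})$ exists for all $(t,s)\in\Delta$, then $\rho>0$, and for $r\le a<\rho$,
\[
\frac a\rho\le\limsup_{N\to\infty}E_N(a)^{1/N}\le\frac a\rho\,e^{\max\{\mu(r),0\}(T-t_0)} .
\]
\end{enumerate}
\end{proposition}

One might hope that the first block converges on $B_\rho$ even without stability, as it does when there is no drift. This is false.

\begin{theorem}\label{thm:riccati}
Consider $\dot x=c_0+c_1x+c_2x^2$, $x(0)=0$, with complex constants and $c_0c_2\ne0$. Then
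\[
\sigma:=\min_{r>0}\mu(r)=\re c_1+2\,|\re\sqrt{c_0c_2}| ,
\]
and $y_{1,N}$ converges uniformly on every bounded time interval if and only if $\sigma\le0$. If $\sigma>0$, there is $T<\infty$ such that $\max_{0\le t\le T}|y_{1,N}(t)|>2^N$ for all large $N$.
\end{theorem}

\section{Illustrative examples}\label{sec:ex}

\subsection{One-dimensional systems}

The equation $\dot x=x/(1+x^2)$ of \cite[Section 4.1]{AZSM} has $D_0=R=1$. On the time interval $[0,0.1]$, the range \eqref{oldrange} ends at $|x_0|\approx0.284$, whereas Theorem \ref{thm:worst} covers $|x_0|\le0.616$.

For $\dot x=\nu-x-x^2$ with $\nu>0$, the norm criteria for stable systems recalled above require $4\nu<1$. Here $\mu(r)=-1+|\nu/r-r|$, which is negative for $r$ slightly below $r_+=(1+\sqrt{1+4\nu})/2$. The point $-r_+$ is an unstable equilibrium. Hence $\rho=r_+$ for $T=\infty$. For every $\nu>0$, the finite sections converge uniformly in time when $|x_0|<r_+$, and fail to do so for almost every real $|x_0|>r_+$.

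\subsection{A forced planar oscillator}\label{sec:planar}

For $\nu,\omega>0$ consider
\[
\dot x_1=\nu-x_1-\omega x_2+x_1^2-x_2^2,\qquad \dot x_2=\omega x_1-x_2+2x_1x_2 .
\]
With $x=x_1+ix_2$ this reads $\dot x=\nu+(i\omega-1)x+x^2$. Polynomials in $x_1+ix_2$ are invariant under $L$ and $P_N$, so by \eqref{dual} the real and complex forms have the same first block. For the complex form, $\mu(r)=\nu/r-1+r$ and $\sigma=2\sqrt\nu-1$.

Fix $\nu$ and let $\omega$ be large. The equilibria are $x_-=O(1/\omega)$ and $x_+=1-i\omega-x_-$. The function $W=(x-x_-)/(x-x_+)$ satisfies $\dot W=(x_--x_+)W$, with $\re(x_--x_+)<0$. The half-plane $|W|<1$ is therefore attracted to $x_-$, uniformly on compact sets. For $T=\infty$ it follows that
\[
\rho\ge(|x_+|-|x_-|)/2=\omega/2+O(1/\omega).
\]
If $\nu<1/4$, the finite sections converge uniformly in time on this whole disc, although $\mu(r)\le0$ forces $r<1$. If $\nu>1/4$, the bound on $\rho$ still holds, and the solution from $0$ stays within $O(1/\omega)$ of the origin. Yet by Theorem \ref{thm:riccati} its finite sections diverge on a bounded time interval.

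\section{Technical proofs of the main theorems}\label{sec:proofs}

Constants $C$ may change from line to line. They never depend on $N$ or on $(t,s)\in\Delta$.

\subsection{Proof of Theorem \ref{thm:worst}}

We use Cauchy's method of majorants; related uses appear in \cite{FP} and, for maps, in \cite{WL}. The Carleman matrix of $\dot u=F(u)$ has the entries $M_{kl}=kF_{l-k+1}\ge0$ for $k,l\ge0$, where $F_m=0$ for $m<0$. Let $G^N(\tau)$ be the exponential of $\tau[M_{kl}]_{0\le k,l\le N}$. For $\tau\ge0$ its entries are nonnegative and nondecreasing in $N$. Let $v_{k,N}$ be the solution of this finite section with $v_{k,N}(t_0)=a^k$.

\begin{lemma}\label{lem:major}
Let $0<t-t_0<T^\sharp(a)$. Under Assumption \ref{ass:coef}, if $\|\x_0\|_\infty\le a$ and $|\alpha|=k\le N$, then
\[
|y_\alpha(t)-\x(t)^\alpha|\le u(t)^k-v_{k,N}(t)\le R^kq^{N+1}.
\]
\end{lemma}

\begin{proof}
Since $\|\f(s,z)\|_\infty\le F(\|z\|_\infty)$, the solution exists up to time $t$ and $\|\x(s)\|_\infty\le u(s)$. Also $\sum_{|\beta|=l}|A_{\alpha\beta}|\le M_{kl}$. Thus $\eta_k=\max_{|\alpha|=k}|y_\alpha-\x^\alpha|$ satisfies, for $t_0\le t'\le t$,
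\[
\eta_k(t')\le\int_{t_0}^{t'}\Big(\sum_{l\le N}M_{kl}\eta_l(s)+\sum_{l>N}M_{kl}u(s)^l\Big)ds .
\]
The functions $u^k-v_{k,N}$ satisfy this with equality. Iteration gives the first inequality, and Duhamel's formula gives
\begin{equation}\label{duhamel}
u(t)^k-v_{k,N}(t)=\int_{t_0}^t\sum_{m\le N<l}G^N_{km}(t-s)M_{ml}\,u(s)^l\,ds .
\end{equation}
The same formula holds for the solution $\bar u$ and its own finite section at any time $t'<t$, and there the left side is at most $R^k$. By Fatou's lemma, the right side of \eqref{duhamel} with $\bar u$ in place of $u$ is at most $R^k$. As $u^l\le q^{N+1}\bar u^l$ for $l>N$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:worst}]
(i) The field $(F(x_1),0,\dots,0)^T$ satisfies Assumption \ref{ass:coef}. So Lemma \ref{lem:major} gives $\mathcal E_N(t)=u(t)-v_{1,N}(t)\le Rq^{N+1}$.

Fix $s\in[t_0,t)$. Let $\varphi(z)$, $0<z<\bar u(s)$, be the flow of $\dot u=F(u)$ from time $s$ to time $t$, and let $p_k=\lim_NG^N_{1k}(t-s)$. Lemma \ref{lem:major} with initial time $s$ and monotone convergence give $\varphi(z)=\sum_kp_kz^k$. Since $\varphi'(z)=F(\varphi(z))/F(z)\to\infty$ as $z\uparrow\bar u(s)$, this series has radius of convergence $\bar u(s)$. Moreover
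\[
v_{1,N}(t)=\sum_{k\le N}G^N_{1k}(t-s)v_{k,N}(s)\le\sum_{k\le N}p_ku(s)^k .
\]
Hence $\mathcal E_N(t)\ge p_{N+1}u(s)^{N+1}$ and $\limsup\mathcal E_N(t)^{1/N}\ge u(s)/\bar u(s)$. Now take the supremum over $s$.

(ii) Put $t_1=t_0+T^\sharp(a)$. Each $v_{k,N}$ is nondecreasing in time, so $\liminf_Nv_{k,N}(t_1)\ge R^k$ by Lemma \ref{lem:major}. For $t>t_1$ we get $v_{1,N}(t)\ge(t-t_1)D_0\sum_{k=1}^NR^{-k}v_{k,N}(t_1)\to\infty$.

(iii) Integration gives $T^\sharp(a)$ and $\bar u(t_0)=R\vartheta$. Since $F(u)/u$ increases, $u/\bar u$ decreases, so $q=a/(R\vartheta)$. Put $\tau=D_0(t-t_0)/R$, $p=a/R$ and $\xi=(u(t)-a)/R$. Integrating the equation gives $\xi=p\,\psi(\xi)$ with $\psi(\xi)=e^{\tau+\xi}-1$.

We use the singular inversion theorem \cite[Theorem VI.6]{FS} in the following form. If $\psi$ is entire with positive coefficients and $\psi(\xi_0)=\xi_0\psi'(\xi_0)$ for some $\xi_0>0$, then the coefficient of $p^n$ in the solution of $\xi=p\,\psi(\xi)$ is asymptotic to
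\[
\sqrt{\psi(\xi_0)/(2\pi\psi''(\xi_0))}\;\psi'(\xi_0)^n\,n^{-3/2}.
\]
Here $\xi_0=1-\vartheta$ and $\psi'(\xi_0)=\psi''(\xi_0)=1/\vartheta$. By \eqref{key}, $v_{1,N}(t)$ is the Taylor polynomial of degree $N$ of $u(t)$ in $a$. Summing the terms with $n>N$ gives the claim.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:radius}, Corollary \ref{cor:basin} and Proposition \ref{prop:general}}

The balls $B_b$ are invariant under $z\mapsto e^{i\theta}z$. Homogeneous polynomials of different degrees are therefore orthogonal for the inner product $\langle\cdot,\cdot\rangle_b$ of $L^2(B_b)$. So $P_N$ is an orthogonal projection on holomorphic functions, and $[g]_b^2=\sum_kb^{2k}[g^{[k]}]_1^2$. We first record three inequalities of the classical Bernstein--Walsh and Bernstein--Markov type.

\begin{lemma}\label{lem:poly}
For $g\in\PP_n$, $n\ge1$, $0<b\le a$ and $v\in\C^d$,
\[
[g]_a\le(a/b)^n[g]_b,\qquad \sup_{B_b}|g|\le e(n+1)^d[g]_b,\qquad
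[v\cdot\nabla g]_b\le2^de\,\frac{n\|v\|}b[g]_b .
\]
\end{lemma}

\begin{proof}
The first follows from orthogonality, and gives $[g]_{b'}\le e[g]_b$ for $b'=b(1+1/n)$. For $z\in B_b$, $g(z)$ is the mean of $g$ over $z+B_{b/n}\subset B_{b'}$. The ratio of the two volumes is $(n+1)^{2d}$, which gives the second. For the third we may assume $\|v\|=b/n$. Then $v\cdot\nabla g$ is the mean over $\theta$ of $e^{-i\theta}g(\cdot+e^{i\theta}v)$, and each of these functions has $[\cdot]_b$ norm at most $(b'/b)^d[g]_{b'}$.
\end{proof}

In the next three lemmas, $\overline B_b\subset\Omega$.

\begin{lemma}\label{lem:energy}
There is $\kappa\ge0$ such that, for all $N$, $g\in\PP_N$ and finite $s\in[t_0,T]$,
\begin{equation}\label{energy}
\re\langle P_NL_sg,g\rangle_b\le\sum_k\big(\mu(b)k+\kappa\big)[g^{[k]}]_b^2 .
\end{equation}
Consequently, for $\phi\in\PP_N$ and $(t,s)\in\Delta$,
\begin{equation}\label{growth}
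[U_N(s,t)\phi]_b\le e^{(N\max\{\mu(b),0\}+\kappa)(t-s)}[\phi]_b .
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ and put $\psi_\epsilon(z)=z+\epsilon\f(s,z)$. We claim that
\begin{equation}\label{euler}
\sup_{\|z\|\le b}\|\psi_\epsilon(z)\|\le b\lambda_\epsilon,\qquad \lambda_\epsilon=1+\epsilon\mu(b)+o(\epsilon)\quad(\epsilon\downarrow0).
\end{equation}
By the maximum principle the supremum is attained at some $b\zeta_\epsilon$ with $\|\zeta_\epsilon\|=1$. Choose $\ell_\epsilon$ of norm one with $\ell_\epsilon(\psi_\epsilon(b\zeta_\epsilon))=\|\psi_\epsilon(b\zeta_\epsilon)\|$. The supremum is then at most $b+\epsilon\re\ell_\epsilon(\f(s,b\zeta_\epsilon))$. Every limit point of $(\zeta_\epsilon,\ell_\epsilon)$ is admissible in \eqref{mu}, which proves \eqref{euler}.

For small $\epsilon$ the map $\psi_\epsilon$ is injective on $B_b$ and has real Jacobian at least $1-C\epsilon$. A change of variables gives
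\[
[g\circ\psi_\epsilon]_b^2\le(1-C\epsilon)^{-1}\sum_k\lambda_\epsilon^{2k+2d}[g^{[k]}]_b^2 .
\]
The two sides agree at $\epsilon=0$. There the derivative of the left side is $2\re\langle L_sg,g\rangle_b=2\re\langle P_NL_sg,g\rangle_b$. Comparing derivatives gives \eqref{energy}, and Gronwall's inequality gives \eqref{growth}.
\end{proof}

The second part of the next lemma is a form of the Earle--Hamilton contraction principle.

\begin{lemma}\label{lem:flow}
If Assumption \ref{ass:sphere} holds with $r=b$, then $\overline B_b$ is forward invariant and $\rho>b$. If $\mu(b)<0$, there is $\gamma>0$ such that $\diam\Phi_{t,s}(\overline B_b)\le Ce^{-\gamma(t-s)}$ on $\Delta$.
\end{lemma}

\begin{proof}
By \eqref{euler}, the upper right derivative of $\|\x\|$ along a solution is at most $\mu(\|\x\|)\|\x\|$. On a thin shell $b\le\|\x\|\le b'$ this is at most $C(\|\x\|-b)$, since $\mu$ is Lipschitz. Gronwall's inequality gives the invariance. For $T<\infty$ it also shows that solutions from a slightly larger ball stay in $B_{b'}$, so $\rho>b$.

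If $\mu(b)<0$, choose $b'>b$ with $\mu\le-\delta<0$ on $[b,b']$. Then $B_{b'}$ is invariant, so $\rho\ge b'$, and it is mapped into $\overline B_b$ within the time $\tau=\delta^{-1}\ln(b'/b)$. For a bounded holomorphic map $\Psi$ on $B_{b'}$ and $z,z'\in\overline B_b$, apply the Schwarz lemma to $\lambda\mapsto\Psi(\lambda z)-\Psi(\lambda z')$ on $|\lambda|<b'/b$. This gives $\diam\Psi(\overline B_b)\le(b/b')\diam\Psi(B_{b'})$. Hence, for $t-s\ge\tau$,
\[
\diam\Phi_{t,s}(B_{b'})\le\diam\Phi_{t,s+\tau}(\overline B_b)\le(b/b')\diam\Phi_{t,s+\tau}(B_{b'}),
\]
and iteration completes the proof.
\end{proof}

For the infinite horizon we must remove the factor $e^{\kappa(t-s)}$ from \eqref{growth}. The inequality \eqref{energy} damps the high degrees, and we control the low degrees by comparison with the true flow.

\begin{lemma}\label{lem:stable}
(a) Let $0<b_0<b$. There is $\theta\in(0,1)$ such that, if $\phi\in\PP_N$ and $\Phi_{v,s}(z)\in\overline B_{b_0}$ for $s\le v\le t$, then
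\[
\big|(U_N(s,t)\phi)(z)-\phi(\Phi_{t,s}(z))\big|\le C\theta^N\int_s^t[U_N(v,t)\phi]_b\,dv .
\]
(b) If $\mu(b)<0$, there is $N_0$ such that $[U_N(s,t)\phi]_b\le C[\phi]_b$ for all $N\ge N_0$, $\phi\in\PP_N$ and $(t,s)\in\Delta$.
\end{lemma}

\begin{proof}
Put $g(v)=U_N(v,t)\phi$.

(a) By \eqref{dual}, the derivative in $v$ of $g(v)(\Phi_{v,s}(z))$ is the value of $(I-P_N)L_vg(v)$ at $\Phi_{v,s}(z)$. Fix $b_1\in(b_0,b)$. Interior estimates for holomorphic functions give $\sup_{B_{b_1}}|L_vg|\le C[g]_b$. Cauchy's estimates then give $|(I-P_N)L_vg|\le C(b_0/b_1)^N[g]_b$ on $\overline B_{b_0}$. Now integrate in $v$.

(b) Choose $b_0<b$ with $\mu(b_0)<0$. Since $U_N$ fixes constants, we may assume $\phi(0)=0$ and $[\phi]_b=1$. Put $\tilde g(s)=g(s)-g(s)(0)$, and let $0\le t-s\le\tau$ with $\tau$ to be chosen. The Lipschitz constant of $\phi$ on $\overline B_{b_0}$ is at most $C$. By (a), \eqref{growth} and Lemma \ref{lem:flow} at the radius $b_0$,
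\[
[\tilde g(s)]_{b_0}\le Ce^{-\gamma(t-s)}+C\theta^N\tau e^{\kappa\tau}.
\]
Choose $K$ such that $\mu(b)k+\kappa\le-1$ for $k>K$. Constants are annihilated by $L_s$ and orthogonal to $\tilde g$, so \eqref{energy} gives
\[
-\tfrac12\partial_s[\tilde g]_b^2\le-[\tilde g]_b^2+(\kappa+1)(b/b_0)^{2K}[\tilde g]_{b_0}^2 .
\]
For $t-s=\tau$ it follows, with $C$ independent of $\tau$, that
\[
[\tilde g(s)]_b^2\le e^{-2\tau}+C\tau e^{-2\min\{1,\gamma\}\tau}+C\theta^{2N}\tau^2e^{2\kappa\tau}.
\]
Choose first $\tau$ and then $N_0$ so that the right side is at most $1/4$ for $N\ge N_0$. Modulo constants, $U_N$ then has norm at most $1/2$ over each interval of length $\tau$. Together with \eqref{growth}, this gives $[\tilde g(s)]_b\le C2^{-(t-s)/\tau}$ on $\Delta$. Finally,
\[
|\partial_sg(s)(0)|=|\f(s,{\bf 0})\cdot\nabla g(s)(0)|\le C[\tilde g(s)]_b,
\]
so the constant term is bounded as well.
\end{proof}

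Put $H_N=\sup_\Delta[\Phi_{t,s}^{[N+1]}]_1$. When $\rho>0$,
\begin{equation}\label{hadamard}
\limsup_{N\to\infty}H_N^{1/N}=1/\rho .
\end{equation}
Indeed, Cauchy's estimates give $H_N\le Cb^{-N}$ for $b<\rho$. Conversely, if $\limsup H_N^{1/N}<1/b$, then by Lemma \ref{lem:poly} the homogeneous expansions of the $\Phi_{t,s}$ converge on $B_b$ with a common bound.

\begin{lemma}\label{lem:w}
Let $\overline B_r\subset\Omega$, $\rho>0$ and $a\ge r$, and let $W_N(a)=\sup_\Delta[P_N\Phi_{t,s}-Y^N_{t,s}]_a$.
\begin{enumerate}
\item[(a)] If $T<\infty$, then $W_N(a)\le CNe^{N\max\{\mu(r),0\}(T-t_0)}a^NH_N$.
\item[(b)] If $\mu(r)<0$, then $W_N(a)\le C(a^NH_N+e^{-N^2})$ for large $N$. The last term can be omitted if $T<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:poly}, $W_N(a)\le(a/r)^NW_N(r)$, and the source in \eqref{key} has $[\cdot]_b$ norm at most $CN[h^{[N+1]}(s)]_b\le CNb^NH_N$ for any fixed $b$. Duhamel's formula and \eqref{growth} give (a).

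For (b), choose $r_1<r$ with $\mu(r_1)<0$. Lemma \ref{lem:flow} gives
\[
[h^{[N+1]}(s)]_{r_1}\le C\min\{r_1^NH_N,\ e^{-\gamma(t-s)}\}.
\]
Apply Duhamel's formula and Lemma \ref{lem:stable}(b), and split the integral at $t-s=3N^2/\gamma$. For large $N$ we obtain
\begin{equation}\label{crude}
W_N(r_1)\le C\big(N^3r_1^NH_N+e^{-2N^2}\big).
\end{equation}
If $T<\infty$, the second part of the integral is empty for large $N$, and the last term is absent.

We now remove the factor $N^3$. The part of $w$ of degree at most $N/2$ has $[\cdot]_r$ norm at most $\Lambda=(r/r_1)^{N/2}W_N(r_1)$. For large $N$ and $k>N/2$ we have $\mu(r)k+\kappa\le-cN$, where $c=|\mu(r)|/4$. By \eqref{key} and \eqref{energy},
\[
-\tfrac12\partial_s[w]_r^2\le-cN[w]_r^2+CN\Lambda^2+CNr^NH_N[w]_r
\le-\tfrac c2N[w]_r^2+CN(\Lambda+r^NH_N)^2 .
\]
As $w(t)=0$, it follows that $W_N(r)\le C(\Lambda+r^NH_N)$. Since $N^3(r_1/r)^{N/2}$ is bounded, \eqref{crude} gives $\Lambda\le C(r^NH_N+(r/r_1)^{N/2}e^{-2N^2})$. Multiplying by $(a/r)^N$ proves (b).
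\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
Lemma \ref{lem:flow} gives $\rho>r$. By \eqref{hadamard} and Lemmas \ref{lem:poly} and \ref{lem:w},
\begin{equation}\label{wrate}
\limsup_{N\to\infty}\Big(\sup_\Delta\sup_{\|z\|\le a}\|P_N\Phi_{t,s}(z)-Y^N_{t,s}(z)\|\Big)^{1/N}\le a/\rho\qquad\text{for every }a\ge r .
\end{equation}

(i) For $a<\rho$, Cauchy's estimates bound the tail $(I-P_N)\Phi_{t,s}$ on $\overline B_a$ at the rate $a/\rho$. With \eqref{wrate} this gives the upper bound. The homogeneous part of degree $N+1$ of $\Phi_{t,s}-Y^N_{t,s}$ is $\Phi_{t,s}^{[N+1]}$. Hence $a^{N+1}H_N\le CE_N(a)$, and \eqref{hadamard} gives the lower bound.

(ii) For $a>\rho$, $P_N\Phi_{t,s}$ grows on $\overline B_a$ at a rate at most $a/\rho$, so \eqref{wrate} gives the upper bound. Suppose that the limit superior in (ii) is less than some $m<a/\rho$. The differences $Z_N=Y^{N+1}_{t,s}-Y^N_{t,s}$ then have exponential rate at most $m$ on $\overline B_a$, and at most $r/\rho$ on $\overline B_r$, uniformly on $\Delta$. By the three-circles theorem on complex lines through the origin, their rate on the ball of radius $b=r^{1-\lambda}a^\lambda$, $0<\lambda<1$, is at most $(r/\rho)^{1-\lambda}m^\lambda$. This is less than $1$ for $b=\rho$, and hence for some $b>\rho$. So $Y^N_{t,s}$ converges uniformly on $\Delta\times B_b$ to a bounded holomorphic extension of $\Phi_{t,s}$. This contradicts the definition of $\rho$.

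Let $d=1$ and suppose that the second assertion fails. Then there is a compact set $S\subset\mathbb R\setminus[-\rho,\rho]$ of positive measure on which $Y^N_{t,s}$ is bounded uniformly in $(t,s)$ and large $N$. The function $z^{-N-1}Z_N(z)$ is holomorphic for $|z|\ge r$, including at infinity. Its rate is at most $1/\rho$ on $|z|=r$, and at most $1/\min_S|z|<1/\rho$ on $S$. The set $S$ has positive capacity, so its harmonic measure in $(\{|z|>r\}\cup\{\infty\})\setminus S$ has a positive lower bound on $|z|=\rho$. By the two-constants theorem, the rate is strictly less than $1/\rho$ on that circle. By the maximum principle the same holds outside it. So $Z_N$ decays geometrically on a disc of radius larger than $\rho$, which gives the same contradiction.

(iii) The lower bound holds because $Y^N_{t,s}$ has degree at most $N$. By orthogonality,
\[
\delta_N(a)=\sup_\Delta[(I-P_N)\Phi_{t,s}]_a\ge a^{N+1}H_N .
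\]
The error is at most $\delta_N(a)+W_N(a)$, and Lemma \ref{lem:w}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:basin}]
By Lemma \ref{lem:flow}, the nested compact sets $\Phi_{t,t_0}(\overline B_r)$ shrink to a point $\x_*$. It is the only equilibrium in $\overline B_r$, and it lies in $B_r$ because $\mu(r)<0$. If $b<\rho$, the extended maps on $B_b$ satisfy the integral form of \eqref{system} by the identity theorem, and they converge to $\x_*$ by Vitali's theorem. Conversely, let $\overline B_b$ lie in the basin. By compactness and invariance, all solutions from $\overline B_b$ lie in $\overline B_r$ after a common time. The flow is then holomorphic and uniformly bounded on $B_b$, so $b\le\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
(i) Sufficiency is \eqref{growth}. For necessity, fix $s<T$. Take $t>s$ so close to $s$ that, up to time $t$, the flow is defined near $\overline B_r$ and maps $B_{r/4}$ into $B_{r/2}$. For a polynomial $\phi$, Lemma \ref{lem:stable}(a) gives $U_N(s,t)\phi\to\phi\circ\Phi_{t,s}$ on $B_{r/4}$, and hence on $B_r$ by Vitali's theorem. By Fatou's lemma, $[\phi\circ\Phi_{t,s}]_r\le C[\phi]_r$. Take $\phi=\ell^k$ with $(\zeta,\ell)$ as in \eqref{mu}, extract $k$th roots and let $k\to\infty$. We obtain $|\ell(\Phi_{t,s}(r\zeta))|\le r$. Differentiating at $t=s$ gives $\re\ell(\f(s,r\zeta))\le0$. The case $s=T$ follows by continuity.

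(ii) Continuous dependence and the compactness of $\Delta$ give $\rho>0$. The proof of Theorem \ref{thm:radius}(i) now applies, with the additional factor from Lemma \ref{lem:w}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:riccati}}

The finite section is $\dot y=A_Ny+c_0{\bf e}_1$, $y(0)=0$. Here $A_N$ is the $N\times N$ tridiagonal matrix whose row $k$ has the entries $kc_0,kc_1,kc_2$ in the columns $k-1,k,k+1$. Put $K=|c_0|+|c_1|+|c_2|$, so that $\|A_N\|_\infty\le KN$. We first find an unstable eigenvalue by the trace method for slowly varying matrices, which goes back to Kac, Murdock and Szeg\H{o} \cite{KMS}.

\begin{lemma}\label{lem:eig}
Let $\sigma=\re c_1+2|\re\sqrt{c_0c_2}|>0$. For all large $N$, the matrix $A_N$ has an eigenvalue $\lambda_N$ with $\re\lambda_N>\sigma N/2$.
\end{lemma}

\begin{proof}
Let $\gamma_m$ be the constant term of $(c_0/z+c_1+c_2z)^m$. For fixed $m$ and $m<k\le N-m$, the $k$th diagonal entry of $(A_N/N)^m$ is $(k/N)^m\gamma_m+O(1/N)$. All its entries are at most $K^m$ in modulus. Hence, for $|\lambda|>K$,
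\[
G_N(\lambda):=\frac1N\tr\Big(\lambda-\frac{A_N}N\Big)^{-1}\longrightarrow
G(\lambda):=\sum_{m\ge0}\frac{\gamma_m}{m+1}\lambda^{-m-1}.
\]
The function $-\lambda G'(\lambda)=\sum_m\gamma_m\lambda^{-m-1}$ is the mean of $(\lambda-c_0/z-c_1-c_2z)^{-1}$ over $|z|=1$. Evaluating this mean by residues gives
\begin{equation}\label{branch}
\lambda^2G'(\lambda)^2\big((\lambda-c_1)^2-4c_0c_2\big)=1 .
\end{equation}
Suppose that the lemma fails along a subsequence. Along it, $|G_N(\lambda)|\le(\re\lambda-\sigma/2)^{-1}$ for $\re\lambda>\sigma/2$. By Vitali's theorem, $G$ extends holomorphically from $\re\lambda>\max\{K,\sigma/2\}$ to this half-plane, and \eqref{branch} holds there. But the last factor in \eqref{branch} has a zero with real part $\sigma$, which is a contradiction.
\end{proof}

It remains to show that this mode is visible in the first block within a time that does not depend on $N$. The argument is in the spirit of Tur\'an's power sum method.

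\begin{proof}[Proof of Theorem \ref{thm:riccati}]
We have $\mu(r)=\re c_1+|\bar c_0/r+c_2r|$. The square of the last term has the minimum $2|c_0c_2|+2\re(c_0c_2)=4(\re\sqrt{c_0c_2})^2$. This proves the formula for $\sigma$. If $\sigma\le0$, Theorem \ref{thm:radius}(i) gives convergence for every finite $T$.

Let $\sigma>0$ and let $N$ be large. Put $Q(\lambda)=\det(\lambda-A_N)/(\lambda-\lambda_N)$ and $J=Q(A_N)$. By the Cayley--Hamilton theorem, $A_NJ=\lambda_NJ$. The eigenspaces of $A_N$ are one-dimensional because $c_2\ne0$. So $J$ has rank at most one, and $J_{11}J_{NN}=J_{1N}J_{N1}$. The polynomial $Q$ is monic of degree $N-1$, and its roots have modulus at most $KN$. Therefore
\[
J_{1N}=(N-1)!\,c_2^{N-1},\qquad J_{N1}=N!\,c_0^{N-1},\qquad |J_{NN}|\le(2KN)^{N-1}.
\]
Using $N!\ge(N/e)^N$, we find $c>0$ such that $|c_0J_{11}|\ge(cN)^N$. Since $\dot y(t)=c_0e^{tA_N}{\bf e}_1$,
\begin{equation}\label{lower}
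\big|Q(d/dt)\,\dot y_{1,N}(\tau)\big|=|c_0J_{11}e^{\lambda_N\tau}|\ge(cN)^Ne^{\sigma N\tau/2},\qquad\tau\ge0 .
\end{equation}

Now let $\tau\ge2$ and suppose that $|y_{1,N}|\le2^N$ on $[0,2\tau]$. The function $y_{1,N}$ is entire, and $|y_{1,N}(t)|\le e^{KN|t|}$ by \eqref{section}. Consider the two half-discs with diameter $[0,2\tau]$. On their arcs $|y_{1,N}|\le e^{2KN\tau}$. Seen from a point with $|t-\tau|\le1$, the arc has harmonic measure at most $\frac4\pi\arctan\frac1\tau\le\frac2\tau$. The two-constants theorem gives $|y_{1,N}(t)|\le(2e^{4K})^N$ for $|t-\tau|\le1$. By Cauchy's estimates, $|y_{1,N}^{(m)}(\tau)|\le N^m(2e^{4K})^N$ for $m\le N$. Hence the left side of \eqref{lower} is at most
\[
N(N+KN)^{N-1}(2e^{4K})^N\le\big(2e^{4K}(1+K)N\big)^N .
\]
This contradicts \eqref{lower} if $ce^{\sigma\tau/2}>2e^{4K}(1+K)$. Fix such a $\tau$, which does not depend on $N$, and take $T=2\tau$.
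\end{proof}

\section{Conclusion and discussions}

For the coefficient class of \cite{AZSM}, the optimal time range and the worst-case error are those of one scalar equation. For an individual system with an inward-pointing sphere, the finite sections have the same radius and rate as the Taylor series of the flow, although with drift they are no longer its partial sums. Without such a sphere they can diverge even from the zero state of a stable system.

Some questions remain open here. Theorem \ref{thm:radius} is exact on complex balls of radius at least $r$, uniformly in the initial time. For $d\ge2$ it does not identify the pointwise convergence set, which may be larger than $B_\rho$. The constants in its part (iii) depend on the system and on $d$, and we have not estimated them. Finally, the sphere condition characterizes stability in every dimension, but we have proved it necessary for convergence of the first block only for scalar quadratic equations.

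\begin{thebibliography}{99}

\bibitem{AZSM} A. Amini, C. Zheng, Q. Sun and N. Motee, \emph{Carleman linearization of nonlinear systems and its finite-section approximations}, arXiv:2207.07755, 2022.

\bibitem{BC} M. Boreale and L. Collodi, \emph{New convergence results for Carleman linearization}, arXiv:2606.24473, 2026.

\bibitem{DPVW} S. Das, M. Pandita, U. Varetto and J. B. Wang, \emph{Contour-integral quantum algorithm for nonlinear dynamics}, arXiv:2612.03850, 2026.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{FP} M. Forets and A. Pouly, \emph{Explicit error bounds for Carleman linearization}, arXiv:1711.02552, 2017.

\bibitem{GSD} S. Gakkhar, A. Shayeghi and D. C. Del Rey Fern\'andez, \emph{Nonlinear semigroups with unbounded generators under Carleman linearization}, arXiv:2605.03381, 2026.

\bibitem{Jen} D. Jennings, K. Korzekwa, M. Lostaglio, A. T. Sornborger, Y. Suba\c{s}\i\ and G. Wang, \emph{Quantum algorithms for general nonlinear dynamics based on the Carleman embedding}, arXiv:2509.07155, 2025.

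\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H{o}, \emph{On the eigen-values of certain Hermitian forms}, J. Rational Mech. Anal., 2 (1953), pp. 767--800.

\bibitem{LA} Y. Li and D. An, \emph{Fast-forwarding quantum algorithms for weakly nonlinear dissipative differential equations and beyond}, arXiv:2608.25822, 2026.

\bibitem{Liu} J.-P. Liu, H. \O. Kolden, H. K. Krovi, N. F. Loureiro, K. Trivisa and A. M. Childs, \emph{Efficient quantum algorithm for dissipative nonlinear differential equations}, Proc. Natl. Acad. Sci. USA, 118 (2021), e2026805118.

\bibitem{WJVD} K. Wang, Z. Jia, S. Veerapaneni and Z. Ding, \emph{Quantum algorithms for nonlinear differential equations via pivot-shifted Carleman linearization}, arXiv:2605.20071, 2026.

\bibitem{WL} H.-C. Wu and X. Li, \emph{Sparse Carleman embeddings for nonlinear discrete dynamical systems}, arXiv:2610.35824, 2026.

\end{thebibliography}
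\end{document}
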